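# Percolation bridges and the critical density of the frog model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the frog model, each vertex of a graph holds $\operatorname{Poi}(\mu)$ sleeping particles, which start simple random walks once another particle visits them. We relate the critical density $\mu_c$ for recurrence to Bernoulli percolation. Let $M$ be the maximum, over the percolation parameter, of the expected number of bridges at a vertex. We prove that $\mu_c\ge M-12M^{2/3}$ on every transitive graph. On unimodular graphs of degree $D$, we prove an upper bound that matches this to first order whenever $M$ can be detected within a region of volume $\exp(o(M/\log D))$. We deduce exact asymptotics of $\mu_c$ for hyperbolic tilings, groups with few relators and free products of complete graphs.

## 1. Introduction

We ask which feature of a graph fixes the point at which the frog model passes from transience to recurrence. For transitive graphs, we give an answer in terms of ordinary bond percolation.

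Let $G=(V,E)$ be an infinite connected transitive graph of degree $D$, with root $o$. One frog is awake at $o$, and independent $\operatorname{Poi}(\mu)$ numbers of frogs sleep at the other vertices. Awake frogs perform independent simple random walks and wake every frog they meet. The model is *recurrent* if $o$ is visited infinitely often and *transient* otherwise. By a theorem of Kosygina and Zerner [13, Theorem 1], one of these alternatives holds almost surely. Let $\mu_c$ be the infimum of the recurrent densities.

On $\mathbb Z^d$, one frog per site already gives recurrence [21]. Hoffman, Johnson and Junge showed that on the $d$-ary tree the one-per-site model can be recurrent or transient, depending on $d$ [11]. For the Poisson model they proved $Cd<\mu_c<C'd\log d$ and asked for the true order [10]. Johnson and Junge showed that it is $d$ [12]. Michelen and Rosenberg established a phase transition on classes of irregular trees [19, 20], and Hermon conjectured one on all nonamenable graphs of bounded degree [9]. Angel, de la Riva, Hermon and Shi treated transitive graphs for a different transition, the survival of frogs with finite lifetimes [3].

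The recurrence thresholds in these papers are analyzed through the recursive structure of a tree. On a general graph, comparison with branching random walk gives $\mu_c\ge1/\rho-1$, where $\rho$ is the spectral radius. This bound is never of larger order than $\sqrt D$, so it misses the right order even on trees.

In *percolation at level $\ell$*, each edge receives an independent $\operatorname{Poi}(\ell/D)$ number of copies and is open if it receives any. Define

$$q(\ell)=\frac1D\sum_{y\sim o}\mathbf P_\ell[o\not\leftrightarrow y],\qquad M=\sup_{\ell>0}\ \ell\, q(\ell).$$

A copy is a *bridge* if deleting it disconnects its endpoints. The expected number of bridges at $o$ is exactly $\ell q(\ell)$. For a finite set $\Lambda$ containing $o$ and its neighbors, define $q_\Lambda$ and $M_\Lambda$ in the same way, allowing only paths inside $\Lambda$. Then $M\le M_\Lambda\le D/e$, and $M_\Lambda$ decreases to $M$ as $\Lambda$ increases to $V$.

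Recall that $G$ is *unimodular* if $\sum_vF(o,v)=\sum_vF(v,o)$ for every nonnegative $F$ invariant under automorphisms. All Cayley graphs are unimodular.

**Theorem 1.**

(a) *Every transitive graph satisfies*
$$\mu_c\ge M-12M^{2/3}.$$

(b) *If $G$ is unimodular and $M\ge16$, then for every $\varepsilon\in(0,1]$ and every $\Lambda$,*
$$\mu_c\le(1+\varepsilon)M_\Lambda+C_\varepsilon\log D\,\log|\Lambda|.$$

(c) *If $G$ is unimodular and edge-transitive and $M\ge16$, then $\mu_c\le CM\log D$.*

*Here $C$ is absolute and $C_\varepsilon$ depends only on $\varepsilon$.*

*Proof.* Part (a) is Proposition 6. Parts (b) and (c) are Proposition 9. ∎

In particular,

$$\mu_c=(1+o(1))\,M$$

along any sequence of unimodular transitive graphs in which $M_\Lambda=(1+o(1))M$ for some $\Lambda$ with $\log|\Lambda|=o(M/\log D)$. Parts (a) and (c) need no such locality condition.

Here is why bridges appear. Suppose that each awake vertex is visited about $\ell$ times. The edges that frogs use then resemble percolation at level $\ell$, so a fraction $q(\ell)$ of the neighbors of an awake vertex stay asleep. Counting arrivals gives $\ell=\mu+(1-q(\ell))\ell$, or $\mu=\ell q(\ell)$. When $\mu>M$, there is no level at which the visits can stabilize.

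The theorem turns estimates of $\mu_c$ into percolation calculations, which can often be done exactly.

**Theorem 2.**

(a) *Fix $k\ge3$. For the hyperbolic tiling with $D$ regular $k$-gons at each vertex, as $D\to\infty$,*
$$\frac{\mu_c}{D}\to c_k:=\max_{0\le a\le1}(1-a)(1-a^{k-1})\log(1+a+\dots+a^{k-2}).$$
*For triangulations, $c_3\approx0.171$.*

(b) *For Cayley graphs of groups presented by $k$ generators and $o(k)$ relators, $\mu_c\sim2k/e$ as $k\to\infty$.*

(c) *For the free product of $k$ complete graphs $K_n$, with $n\to\infty$ and $k/\log^2n\to\infty$,*
$$\frac{\mu_c}{k}\to\max_{0<s<1}\frac{1-s^2}{s}\log\frac1{1-s}\approx1.082.$$

(d) *Fix $c>0$. For Cayley graphs of groups with first $\ell^2$-Betti number $\beta_1\ge cD$, we have $\mu_c=\Theta(D)$ as $D\to\infty$.*

Part (b) includes free groups and surface groups. In part (c) the degree is $k(n-1)$, so the critical density can be far below the degree.

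The more delicate half of Theorem 1 is transience. We prove that the probability that a given vertex wakes is at most a percolation connection probability, although each frog lives forever and wakes infinitely many vertices. For recurrence, we bootstrap the time spent at the root, in the spirit of [10], with percolation replacing self-similarity.

### Further questions

We do not prove $\mu_c\sim M$ for every sequence with $M\to\infty$. We suspect that it can fail when neighbors are joined only by exponentially long paths, which rare shortages of frogs could break.

**Open question 3.** Is there a sequence of Cayley graphs with $M\to\infty$ and $\mu_c/M\not\to1$?

Symmetry might limit the damage such paths can do.

**Open question 4.** Can the factor $\log D$ be removed from Theorem 1(c)?

On an irregular graph, the natural level varies from vertex to vertex.

**Open question 5.** What replaces $M$ for Galton–Watson trees and other unimodular random graphs?

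## 2. Transience

We first fix notation for the whole paper. Let $P$ be the transition matrix of simple random walk, let $g=\sum_{n\ge0}P^n$, and let $\rho=\|P\|$ on $\ell^2(V)$.

From now on the root also holds $\operatorname{Poi}(\mu)$ frogs. By [13, Theorem 1], the original model is recurrent if and only if this one is recurrent with positive probability. Give each frog its path in advance, and let $A_x$ be the set of vertices eventually woken when we start by waking $x$. We include $x$ in $A_x$.

The function $e^{\ell/D}q(\ell)$ is nonincreasing, and $q=\inf_\Lambda q_\Lambda$ is upper semicontinuous. Hence the supremum defining $M$ is attained at some $\ell\le D$.

In *directed percolation with levels $\lambda(\cdot)$*, each oriented edge $(x,y)$ is independently open with probability $1-e^{-\lambda(y)/D}$. When $\lambda\equiv\ell$, the set reachable from a vertex has the law of its undirected cluster at level $\ell$. This is because an exploration never examines both orientations of an edge.

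Here is the plan of this section. Fix $\delta\in(0,1/2]$ and $\ell>0$, and put

$$\ell_+=(1+3\delta)\ell,\qquad \kappa=q(\ell_+)-\frac{13}{\delta^2\ell},\qquad \tau_\ell(x)=\mathbf P_\ell[o\leftrightarrow x].$$

In Section 2.1 we show that

$$P\tau_\ell\le(1-\kappa)\tau_\ell,\tag{1}$$

and that this inequality survives deleting vertices and lowering levels. In Section 2.2 we use this robustness to show that if $0<\mu\le(1-\delta)\kappa\ell$, then

$$\mathbf P[y\in A_o]\le\tau_\ell(y)\quad\text{for all }y.\tag{2}$$

These two statements imply transience.

**Proposition 6.** *If $0<\mu<M-12M^{2/3}$, then the expected number of visits to the root is finite.*

*Proof.* The hypothesis forces $\delta:=2M^{-1/3}<1/2$. Choose $\ell$ with $\ell_+q(\ell_+)=M$. Then

$$(1-\delta)\kappa\ell\ge(1-4\delta)M-13/\delta^2\ge M-12M^{2/3}>\mu,$$

so (2) applies. The event $x\in A_o$ does not depend on the frogs at $x$. By (1) and (2), the expected number of visits is

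$$\mu\sum_x\mathbf P[x\in A_o]\,g(x,o)\le\mu\sum_{n\ge0}P^n\tau_\ell(o)\le\mu/\kappa.\qquad∎$$

### 2.1. The connection probability is superharmonic

The next lemma gives (1) on taking $\lambda\equiv\ell$ and $W\uparrow V$.

**Lemma 7.** *Let $W\ni o$ be finite, and consider directed percolation in $W$ with levels $\lambda:W\to[\delta\ell,\ell]$. Let $\tau(x)=\mathbf P[o\to x]$, with $\tau=0$ outside $W$. Then $P\tau(z)\le(1-\kappa)\tau(z)$ for every $z\in W$.*

The difficulty is that $o\to z$ may be extremely unlikely, so conditioning on it could distort the configuration near $z$. We show that the distortion affects only a bounded number of clusters on average.

*Proof.* Write $\nu=P(z,\cdot)$, $h=\lambda(z)$ and $a=1/(\delta\ell)$, so that $ha\ge1$. Let $R$ be the set reachable from $o$. Since $P\tau(z)=\mathbf E\nu(R)$,

$$\tau(z)-P\tau(z)=\mathbf E[1-\nu(R);\,o\to z]-\mathbf E[\nu(R);\,o\not\to z].\tag{3}$$

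The last term vanishes if $z=o$. Otherwise, let $R'$ be the set reachable from $o$ without entering $z$. Given $R'$, the event $o\to z$ has probability $1-e^{-h\nu(R')}$. Since $se^{-s}\le1-e^{-s}$,

$$\mathbf E[\nu(R);\,o\not\to z]=\mathbf E\big[\nu(R')e^{-h\nu(R')}\big]\le\tau(z)/h\le a\tau(z).\tag{4}$$

To bound the other term, we explore in two phases.

*Phase one.* We define a set $S$ and, possibly, a vertex $v$. If $\tau(z)>1/2$, take $S=\varnothing$ and $v=o$. This covers the case $z=o$.

Otherwise, explore $R'$ from $o$, querying one at a time the edges from found vertices to unfound vertices other than $z$. Track the conditional probability of $o\to z$.

- If it exceeds $1/2$, stop. The last query has found a new vertex, since a closed edge cannot raise this probability. Call that vertex $v$, and let $S$ be the set found before it.
- If the queries run out first, let $S=R'$ and examine all edges from $S$ to $z$. If one is open, set $v=z$.

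Let $\mathcal F$ be the information revealed, and let $\mathcal E$ be the event that $v$ is defined. Then $\{o\to z\}\subseteq\mathcal E$, and $\mathbf P[o\to z\mid\mathcal F]\ge1/2$ on $\mathcal E$. Therefore

$$\mathbf P[\mathcal E]\le2\tau(z).\tag{5}$$

On $\mathcal E$, let $R_S$ consist of $S$ and all vertices reachable from $S$ by unqueried open edges while avoiding $v$ and $z$. If $S\neq\varnothing$, then $R_S\subseteq R'$, and $R_S$ does not depend on the outcome of the last step. Before that step, the conditional probability of $o\to z$ was at most $1/2$. Hence, on $\mathcal E$,

$$\mathbf E\big[1-e^{-h\nu(R_S)}\mid\mathcal F\big]\le1/2.\tag{6}$$

*Phase two.* Let $\omega$ be undirected percolation at level $\ell$ on the union of $W$ and the neighbors of $z$, independent of $\mathcal F$. On $\mathcal E$, declare $S\cup\{v,z\}$ found. Give a turn to $z$, then to $v$ if $v\ne z$, and then to each vertex of $S$.

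In the turn of $u$, explore exhaustively from $u$, querying only new edges of $W$ that lead to unfound vertices. Let $N_u$ consist of $u$ and the vertices found in its turn. Then $R\subseteq\bigcup_uN_u$.

We generate the answers in this phase from $\omega$. Declare $(x,y)$ open if $\{x,y\}$ is open in $\omega$ and an independent coin of bias $(1-e^{-\lambda(y)/D})/(1-e^{-\ell/D})$ succeeds. Each edge of $\omega$ is consulted at most once, so the answers have the correct law. Each $N_u$ lies in the $\omega$-cluster of $u$.

Summing over the $\omega$-clusters $K$ that do not contain $z$, set

$$\Phi=\sum_{K\not\ni z}\min(\nu(K),a).$$

For each such cluster,

$$\nu(K\setminus R)\ge\min(\nu(K),a)-\sum_{u\in K\cap(S\cup\{v\})}\min(\nu(N_u),a).$$

Thus, on $\mathcal E$,

$$1-\nu(R)\ge\Phi-a-\Sigma,\qquad\text{where }\ \Sigma=\sum_{u\in S}\min(\nu(N_u),a).\tag{7}$$

We claim that $\mathbf E[\Sigma\mid\mathcal F]\le9a$. Condition on the answers obtained before the turn of some vertex of $S$. The union of the remaining sets $N_u$ is reached from part of $S$, through unqueried edges, avoiding $v$ and $z$. It is therefore stochastically dominated by the law of $R_S$ given $\mathcal F$. By (6), its $\nu$-mass is at least $a$ with conditional probability at most $(1/2)/(1-e^{-1})<4/5$.

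Split the terms of $\Sigma$ into consecutive blocks, closing a block as soon as its sum reaches $a$. The expected number of closed blocks is at most $\sum_{j\ge1}(4/5)^j=4$. Each contributes less than $2a$, and the remainder is less than $a$. This proves the claim.

Lemma 16 in the Appendix gives $\mathbf E(q(\ell_+)-\Phi)^+\le1/(\delta^2\ell)$. Since $\Phi$ is independent of $\mathcal E$, (5) and (7) yield

$$\mathbf E[1-\nu(R);\,o\to z]\ge q(\ell_+)\tau(z)-2\tau(z)\Big(\frac1{\delta^2\ell}+10a\Big).$$

Insert this and (4) into (3), and use $2/\delta^2+21/\delta\le13/\delta^2$. ∎

### 2.2. Trading frogs for edges

We now prove (2). We reveal the frogs backward from $y$ and keep a percolation in reserve to stand in for those not yet revealed. As frogs are revealed, the reserve is reduced.

**Proposition 8.** *If $0<\mu\le(1-\delta)\kappa\ell$, then $\mathbf P[y\in A_o]\le\tau_\ell(y)$ for all $y$.*

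*Proof.* Fix a finite set $W\ni o,y$ and kill frogs when they leave $W$. It suffices to prove the bound for this model and let $W\uparrow V$.

We maintain a set $B$ of vertices known to wake $y$ and a subset $B^\circ$ of treated vertices. Initially $B=\{y\}$ and $B^\circ=\varnothing$. In each round, choose $w\in B\setminus B^\circ$ and set

$$u(x)=\mathbf P_x[\text{the killed walk visits }w\text{ and never visits }B^\circ],$$

with $u=0$ outside $W$. The frogs with such paths form a Poisson process independent of the earlier rounds. Reveal them at independent uniform times $t\in[0,1]$, adding their starting points to $B$. Thus each $x\notin B$ joins $B$ at rate $\mu u(x)$. At time $1$, add $w$ to $B^\circ$.

The procedure stops when $B=B^\circ$. At that point $B$ is exactly the set of vertices that wake $y$.

At time $t$ of a round, define levels

$$\lambda(z)=\ell-\frac\mu\kappa\Big(\mathbf P_z[\text{the killed walk visits }B^\circ]+t\,u(z)\Big).$$

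They vary continuously from round to round and stay in $[\delta\ell,\ell]$. Let $\Psi(B,\lambda)$ be the probability that $o\to B$ in an auxiliary directed percolation in $W$ with these levels. We claim that $\Psi$ is a supermartingale.

In the auxiliary percolation, let $K=\{z\in W:z\to B\}$. This set is determined by the edges pointing into it. Given $K$, the edges from $W\setminus K$ into $K$ are closed, and those within $W\setminus K$ have their original law. Let $\tau_K$ be the function of Lemma 7 for $W\setminus K$, with $\tau_K=0$ if $o\in K$. Then

$$\Psi(B\cup\{x\},\lambda)-\Psi(B,\lambda)=\mathbf E\,\tau_K(x).$$

An edge $(x,z)$ is closed and pivotal for $o\to B$ exactly when $o\notin K$, $o\to x$ and $z\in K$. Russo's formula therefore gives

$$\frac{\partial\Psi}{\partial\lambda(z)}=\mathbf E\big[\mathbf 1_{z\in K}\,P\tau_K(z)\big].$$

The drift of $\Psi$ is thus

$$\frac\mu\kappa\,\mathbf E\Big[\kappa\sum_xu(x)\tau_K(x)-\sum_{z\in K}u(z)P\tau_K(z)\Big].\tag{8}$$

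Now $u=Pu$ on $W\setminus B$, and this set contains the support of $\tau_K$. By the symmetry of $P$ and Lemma 7,

$$\sum_xu(x)\tau_K(x)=\sum_{z\in W}u(z)P\tau_K(z)\le(1-\kappa)\sum_xu(x)\tau_K(x)+\sum_{z\in K}u(z)P\tau_K(z).$$

So (8) is nonpositive, which proves the claim.

Initially $\Psi\le\tau_\ell(y)$. At the end, $\Psi=1$ if $o$ wakes $y$. The proposition follows. ∎

### 2.3. Comparison to earlier arguments

The transience proof in [10] follows a weighted count of frogs. It lets every step away from the root wake new frogs, even at a vertex already visited. Our supermartingale is a connection probability, which counts each vertex only once. This is what preserves the leading constant.

Comparisons of epidemics with percolation go back to Kuulasmaa [15]. Paying for one kind of connection with pivotal edges of another is the method of Aizenman and Grimmett [1] and of [6]. Lemma 7 was suggested by Gladkov's three-point inequality [8], which also uses an exploration to control a configuration conditioned on a rare connection. Its consequence $P^n\tau_\ell(o)\le(1-\kappa)^n$ resembles Schramm's lemma for critical percolation (see [14]), but it holds far above the critical point.

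## 3. Recurrence

In this section $G$ is unimodular and $M\ge16$. Put $\gamma=1-\rho$. Lemma 12 shows that

$$\gamma\ge1/D\ \text{ in general},\qquad\gamma\ge1/2\ \text{ if }G\text{ is edge-transitive}.\tag{9}$$

In particular, $g(o,o)\le1/\gamma<\infty$. Define

$$\pi(\mu)=\max_{y\sim o}\mathbf P[y\notin A_o].$$

The proof has two stages. In Section 3.2 we show that there are $c_\varepsilon,C_\varepsilon>0$ such that

$$\mu\ge(1+\varepsilon)M_\Lambda\quad\Longrightarrow\quad\pi(\mu)\le\exp\big(C_\varepsilon\log D\log|\Lambda|-c_\varepsilon\mu\big).\tag{10}$$

In Section 3.3 we show that, for an absolute constant $C$,

$$\pi(\mu)\le D^{-C\log(2/\gamma)}\quad\Longrightarrow\quad\mu_c\le\mu+1.\tag{11}$$

**Proposition 9.** *Parts (b) and (c) of Theorem 1 hold.*

*Proof.* Part (b) follows from (9)–(11), since $|\Lambda|>D$.

For (c), the first steps of the frogs form directed percolation at level $\mu$. By edge-transitivity, $\pi(\mu)\le q(\mu)$. We have $q(2M)\le1/2$, and superposing $j$ independent percolations gives $q(2jM)\le2^{-j}$. Take $j$ of order $\log D$ and apply (9) and (11). ∎

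### 3.1. Time spent at the root

Attach an independent $\operatorname{Exp}(1)$ holding time to each step of each frog. Let $Z$ be the total time spent at $o$ by frogs from $A_o$, and let

$$T=\sum_{x\in A_o}g(o,x).$$

The root is visited infinitely often if $Z=\infty$.

**Lemma 10.** *For $\delta\in(0,1)$, we have $\mathbf P[Z<(1-\delta)\mu T]\le e^{-\delta^2\mu/4}$. Moreover, $Z=\infty$ almost surely on $\{T=\infty\}$.*

*Proof.* Put $g_0=g(o,o)$ and $\theta=\delta/(2g_0)$. Let $\zeta_x$ be the time spent at $o$ by the frogs from $x$. It is a sum of $\operatorname{Poi}(\mu g(o,x)/g_0)$ independent exponentials of mean $g_0$, so

$$\mathbf Ee^{-\theta\zeta_x}=\exp\Big(-\frac{\theta\mu g(o,x)}{1+\delta/2}\Big).$$

Fix an enumeration of $V$. Repeatedly reveal the frogs of the first unrevealed vertex known to lie in $A_o$. The product of $e^{-\theta\zeta_x}/\mathbf Ee^{-\theta\zeta_x}$ over the revealed vertices is a martingale. By Fatou's lemma,

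$$\mathbf E\Big[\exp\Big(\frac{\theta\mu T}{1+\delta/2}-\theta Z\Big);\,Z<\infty\Big]\le1.$$

This gives the second assertion. If $Z<(1-\delta)\mu T$, the exponent is at least $\theta\mu T\delta/2\ge\delta^2\mu/4$, because $T\ge g_0$. Markov's inequality gives the first. ∎

### 3.2. Bootstrapping the level

In this subsection only, we use the stack construction of Diaconis and Fulton [5]. Give each vertex a list of independent instructions, each consisting of a uniform neighbor and an $\operatorname{Exp}(1)$ holding time. A frog leaving a vertex uses the first unused instruction there. Let $A_x$ be the woken set, and $Z_x$ the total holding time at $x$, when the process starts from $x$. For each fixed $x$, the pair $(A_x,Z_x)$ has the same law as before.

If $x\in A_o$, then every instruction used from $x$ is also used from $o$. To see this, induct along the moves of the process from $x$. If all moves so far are also made from $o$, then all vertices woken so far lie in $A_o$. No vertex has yet received more frogs than it eventually receives from $o$, so the next move is made from $o$ as well.

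Call $(x,y)$ *$\ell$-open* if some instruction at $x$ with cumulative holding time at most $\ell$ points to $y$. These edges form directed percolation at level $\ell$. By the previous paragraph,

$$x\in A_o,\quad Z_x\ge\ell,\quad(x,y)\text{ is }\ell\text{-open}\quad\Longrightarrow\quad y\in A_o.\tag{12}$$

Let $\delta=\varepsilon/20$, $N=\lceil2D\log(1/\delta)\rceil$ and $F(\ell)=\mathbf P[Z<\ell]$.

**Lemma 11.** *Suppose that $\mu\ge(1+\varepsilon)M_\Lambda$ and $(1-\delta)\mu\le\ell\le D\mu$. Then*

$$F((1+\delta)\ell)\le e^{-\delta^3\mu}+\frac{N^2}{\delta}\Big(|\Lambda|F(\ell)+e^{-\delta^3\mu}\Big).$$

*Proof.* Set $\beta=(1-5\delta)\mu/\ell$, which lies in $[1/(2D),1]$. For each $x$, let $\Lambda_x$ be the image of $\Lambda$ under an automorphism taking $o$ to $x$. Let $U_x$ be the fraction of the neighbors of $x$ that cannot be reached from $x$ by $\ell$-open paths in $\Lambda_x$.

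Apply Lemma 16 at level $\ell/(1+3\delta)$. Since $M_\Lambda\le(1-10\delta)\mu$,

$$\mathbf P[U_x>\beta]\le\exp\Big(\delta^2M_\Lambda-\delta^2\mu\,\frac{1-5\delta}{1+3\delta}\Big)\le e^{-\delta^3\mu}.$$

Call $x$ *bad* if $U_x>\beta$ or if $Z_v<\ell$ for some $v\in\Lambda_x$. This has probability at most $\alpha:=|\Lambda|F(\ell)+e^{-\delta^3\mu}$. By (12), every $x\in A_o$ that is not bad satisfies $P(x,A_o)\ge1-\beta$.

Let $a_i=P^i(o,A_o)$, and let $b_i$ be the $P^i(o,\cdot)$-measure of the bad set. Then $a_0=1$ and $a_{i+1}\ge(1-\beta)a_i-b_i$. As $(1-\beta)^N\le\delta$,

$$T\ge\sum_{i<N}a_i\ge\frac{1-\delta}{\beta}-N\sum_{i<N}b_i.$$

The subtracted term has mean at most $N^2\alpha$. Outside an event of probability $N^2\alpha/\delta$, it is at most $\delta\le\delta/\beta$, and then

$$(1-\delta)\mu T\ge\frac{(1-\delta)(1-2\delta)}{1-5\delta}\,\ell\ge(1+\delta)\ell.$$

Lemma 10 completes the proof, since $\delta^2/4\ge\delta^3$. ∎

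Since $T\ge1$, Lemma 10 gives $F((1-\delta)\mu)\le e^{-\delta^3\mu}$. After $j=O(\delta^{-1}\log D)$ applications of Lemma 11, we obtain

$$F(D\mu)\le(3N^2|\Lambda|/\delta)^j\,e^{-\delta^3\mu}.$$

By (12), $\pi(\mu)\le F(D\mu)+e^{-\mu}$. This proves (10).

### 3.3. A criterion for recurrence

We return to frogs with preassigned paths. Two spectral estimates are needed. The first rests on the fact that bridges form a forest.

**Lemma 12.** *There is a symmetric, automorphism-invariant stochastic matrix $Q$, supported on edges, with $\|Q\|\le1/2$. Moreover, (9) holds.*

*Proof.* Choose $\ell\le D$ with $\ell q(\ell)=M$, and set

$$Q(x,y)=P(x,y)\,\mathbf P_\ell[x\not\leftrightarrow y]/q(\ell).$$

The expected number of bridges joining $x$ and $y$ is $MQ(x,y)$. A finite set $S$ spans fewer than $|S|$ bridges, so

$$\sum_{x,y\in S}Q(x,y)\le2|S|/M\le|S|/8.$$

Cheeger's inequality [17, Theorem 6.7] gives $\|Q\|\le\sqrt{1-(7/8)^2}<1/2$.

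The matrix $P-q(\ell)Q$ is symmetric and nonnegative, with row sums $1-q(\ell)$. Hence $\gamma\ge q(\ell)/2\ge M/(2D)\ge1/D$. If $G$ is edge-transitive, then $Q=P$. ∎

The second estimate is due to Lyons and Nazarov [16] for Cayley graphs.

**Lemma 13.** *Let $f(x)$, $x\in V$, be square-integrable random variables that depend equivariantly on the frogs. If $H$ is an invariant stochastic matrix of finite range, then $\operatorname{Var}(Hf(o))\le\|H\|^2\operatorname{Var}f(o)$.*

*Proof.* The collections of frogs at different vertices are independent. Let $f=\sum_Sf_S$ be the corresponding orthogonal (Hoeffding) decomposition over finite sets $S\subset V$. By unimodularity,

$$\operatorname{Var}(Hf(o))=\sum_v\sum_{S\ni v}\frac{\mathbf E[(Hf_S(o))^2]}{|S|}=\sum_{S\ni o}\frac{\mathbf E\|Hf_S\|_2^2}{|S|}.$$

Compare this with the same identity for $H=I$. ∎

**Proposition 14.** *Statement (11) holds.*

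*Proof.* Let $n\ge1$ be the least integer with $4^{-(n-1)}\le\gamma^2/512$, so that $n=O(\log(2/\gamma))$. For a large absolute constant $C_1$, set

$$s_j=2^{-j}D^{-C_1n},\qquad t_j=64s_j/\gamma^2,\qquad N_j=\lceil s_j^{-1/2}\rceil.$$

Let $\mu_0=\mu$ and $\mu_{j+1}=\mu_j+s_j^{1/4}$, adding independent frogs at each stage. Because $\gamma\ge1/D$, all the smallness conditions below hold once $C_1$ is large. In particular, $\mu_j\le\mu+1$ and $\sum_jt_j\le1/8$. We may assume that $\pi(\mu)\le s_0/(2D)$.

A *$j$-class* is an equivalence class of vertices that wake one another at density $\mu_j$. We will label each vertex $x$ by a $j$-class $L_j(x)$, equivariantly and using only the frogs present at stage $j$. Call $x$ a *wall* if some neighbor has a different label, and a *stray* if $x\notin L_j(x)$. We maintain

$$\mathbf P[o\text{ is a wall}]\le s_j,\qquad\mathbf P[o\text{ is a stray}]\le\sum_{i<j}t_i.\tag{13}$$

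For $j=0$, label each vertex by its own class. Then (13) holds by our assumption on $\pi(\mu)$. Now suppose that it holds at stage $j$, and drop the subscript $j$.

*Most vertices are thick.* Call $x$ *thick* if $\sum_{i<N}P^i(x,L(x))\ge N/2$. A walk from $x$ keeps the label $L(x)$ until it meets a wall, and until then it lies in $L(x)$ unless it is at a stray. Hence $o$ is thick unless

$$Y:=\sum_{i<N}P^i\big(\mathbf 1_{\rm wall}+N^{-1}\mathbf 1_{\rm stray}\big)(o)>1/2.$$

We have $\mathbf EY\le Ns+1/8\le1/4$. By Lemma 13, the standard deviation of $Y$ is at most $(\sqrt s+1/N)/\gamma\le2\sqrt s/\gamma$. Chebyshev's inequality gives

$$\mathbf P[o\text{ is not thick}]\le t.\tag{14}$$

Let $B(x,r)$ denote the ball of radius $r$ about $x$, and let $f$ be the indicator of not being thick. If $B(o,n-1)$ has no thick vertex, then $Q^{n-1}f(o)=1$. By Lemmas 12 and 13, this has probability at most

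$$\mathbf E\big[(Q^{n-1}f(o))^2\big]\le t^2+4^{-(n-1)}t\le s/4.\tag{15}$$

*Nearby thick vertices merge.* Let $x,y\in B(o,n+1)$ be thick. A walk from $u$ visits $x$ with probability $g(x,u)/g(x,x)\ge\gamma g(x,u)$. From $x$ it visits $y$ with probability at least $D^{-2n-2}$, and from $y$ it visits $L(y)$ with probability at least $1/2$.

Given the old frogs, the number of new frogs that start in $L(x)$ and visit $L(y)$ is therefore Poisson, with mean at least

$$s^{1/4}\cdot\frac{\gamma N}2\cdot\frac{D^{-2n-2}}2\ge s^{-1/8}.$$

So the labels of all thick vertices of $B(o,n+1)$ lie in a single $(j+1)$-class, except with probability

$$D^{2n+4}\exp(-s^{-1/8})\le s/4.\tag{16}$$

*Relabeling.* If $B(x,n)$ contains a thick vertex, and the labels of all its thick vertices lie in one $(j+1)$-class, let $L_{j+1}(x)$ be that class. Otherwise let $L_{j+1}(x)$ be the $(j+1)$-class of $x$.

Outside the events in (15) and (16), the root and its neighbors receive the same label. So the root is a wall with probability at most $s/2$. A thick vertex that was not a stray does not become one, so (14) gives the second half of (13). This completes the induction.

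With probability at least $7/8$, the root is thick at every stage. It is then never a stray, so at density $\mu+1$ we have $L_j(o)\subseteq A_o$ for all $j$. Thus $T\ge N_j/2$ for all $j$, and $T=\infty$. By Lemma 10, the model is recurrent with positive probability. ∎

## 4. Examples

Give the edges independent exponential weights of mean $D$. The *free minimal spanning forest* consists of the edges whose endpoints are not joined by a path of lighter edges. Conditioning on the weight of each edge at $o$ shows that its expected degree is

$$\Delta=\int_0^\infty q(\ell)\,d\ell.\tag{17}$$

For a Cayley graph, Lyons, Peres and Schramm, using work of Gaboriau, proved that $\Delta\ge2+2\beta_1$ [18, Corollary 3.24 and its proof]. A lower bound on $\Delta$ is a convenient way to check locality.

**Lemma 15.** *Consider a sequence of unimodular transitive graphs with $D\to\infty$. Let $f_r(\lambda)\le e^{-\lambda}$ be continuous functions that decrease, as $r\to\infty$, to a continuous function $f\ge0$ with $\int_0^\infty f>0$. Suppose that:*

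(i) *for each $r$, there is a ball $\Lambda$ of fixed radius such that $q_\Lambda(\lambda D)\le f_r(\lambda)$ for all $\lambda$, once $D$ is large;*

(ii) *$\liminf\Delta/D\ge\int_0^\infty f$.*

*Then $\mu_c/D\to\max_\lambda\lambda f(\lambda)$.*

*Proof.* By (i) and dominated convergence, $(q(\lambda D)-f(\lambda))^+\to0$ in $L^1$. With (ii) and (17), this gives $q(\lambda D)\to f(\lambda)$ in $L^1$. Hence $\liminf M/D\ge\max\lambda f(\lambda)$.

On the other hand, $M_\Lambda/D\le\max\lambda f_r(\lambda)$, which decreases to $\max\lambda f(\lambda)$ by Dini's theorem. Since $\log|\Lambda|=O(\log D)$, Theorem 1 finishes the proof. ∎

*Proof of Theorem 2.* (a) The tiling and its dual are unimodular and edge-transitive. The dual has degree $k$, and its girth tends to infinity with $D$. Put $p=1-e^{-\lambda}$, and define

$$a_0=p,\qquad a_{r+1}=p+(1-p)a_r^{k-1}.$$

The endpoints of an edge are connected on a given side if the edge is open, or if the other $k-1$ edges of the face on that side each have their endpoints connected on their far side. For large $D$, iterating this $r$ times on both sides uses distinct edges. So (i) holds with $f_r=(1-p)(1-a_r^{k-1})^2$.

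The numbers $a_r$ increase to the least solution $a\in[0,1]$ of $1-a=(1-p)(1-a^{k-1})$. If $\lambda\ge\log(k-1)$, then $a=1$ and $f=0$. Otherwise,

$$e^\lambda=1+a+\dots+a^{k-2},\qquad f=(1-a)(1-a^{k-1}).$$

Changing variables,

$$\int_0^\infty f\,d\lambda=\int_0^1\big(1-a^{k-1}-(k-1)a^{k-2}(1-a)\big)\,da=1-\frac2k.$$

An edge belongs to the free minimal spanning forest exactly when its dual edge is absent from the wired minimal spanning forest of the dual graph, with the order of the weights reversed. The wired forest has expected degree $2$. These facts are [18, Theorems 4.1 and 3.12]. Thus $\Delta/D=1-2/k$, and Lemma 15 applies.

(b) With $m<k$ relators, the group is infinite. The $\ell^2$ Euler characteristic formula for the presentation complex gives $\beta_1\ge k-1-m$. Thus $2(k-m)\le\Delta\le D\le2k$. Apply Lemma 15 with $f_r=f=e^{-\lambda}$.

(c) Two neighbors can be connected only inside their common copy of $K_n$. Hence $M_\Lambda=M$ for $\Lambda=B(o,1)$, and $\log D\log|\Lambda|=o(k)$.

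At level $\lambda k$, each copy of $K_n$ carries an Erdős–Rényi graph with mean degree tending to $\lambda$. By the giant component theorem [7], $q(\lambda k)\to1-s^2$, where $s$ is the largest solution of $s=1-e^{-\lambda s}$. The convergence is locally uniform by monotonicity, and $q(2jk)\le q(2k)^j$ controls large $\lambda$. So $M/k\to\max_\lambda\lambda(1-s^2)$. Substitute $\lambda=s^{-1}\log(1/(1-s))$ and apply Theorem 1.

(d) We have $q(\ell)\le\min(1,M/\ell)$, and $q(\ell)\le(M/D)e^{1-\ell/D}$ for $\ell\ge D$. By (17),

$$2+2\beta_1\le\Delta\le M\big(2+\log(D/M)\big).$$

If $\beta_1\ge cD$, this forces $M\ge c'D$ for some $c'>0$ depending only on $c$. Now use Theorem 1(a), and Theorem 1(b) with $\Lambda=B(o,1)$ and $M_\Lambda\le D/e$. ∎

## Appendix

Both halves of the proof use the following concentration estimate. Its first step is a version of the bicriterion inequality of Alon et al. [2], for which we include a short proof.

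Fix a vertex $z$ and a finite set $\Lambda$ containing $z$ and its neighbors. For $\delta\in(0,1/2]$ and $\ell>0$, put

$$\nu=P(z,\cdot),\qquad a=\frac1{\delta\ell},\qquad\theta=\delta^2\ell,\qquad\ell_+=(1+3\delta)\ell.$$

For percolation inside $\Lambda$, sum over the clusters $K$ not containing $z$ to define

$$U=\sum_{K\not\ni z}\nu(K),\qquad\Phi=\sum_{K\not\ni z}\min(\nu(K),a).$$

**Lemma 16.** *We have*

$$\mathbf E_{\ell_+}e^{\theta U}\le e^{\theta\,\mathbf E_\ell U}\qquad\text{and}\qquad\mathbf E_\ell\, e^{-\theta\Phi}\le e^{-\theta q(\ell_+)}.$$

*In particular, $\mathbf E_\ell(q(\ell_+)-\Phi)^+\le1/\theta$.*

*Proof.* Let $\varphi$ be a nonincreasing function of finitely many bits, changing by at most $a$ when one bit changes. If $p'=e^{\theta a}p\le1$, then for independent Bernoulli bits,

$$\mathbf E_{p'}e^{\theta\varphi}\le e^{\theta\mathbf E_p\varphi},\qquad\mathbf E_pe^{-\theta\varphi}\le e^{-\theta\mathbf E_{p'}\varphi}.\tag{18}$$

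For one bit, take $\varphi(0)=0$ and $\varphi(1)=-b$ with $0\le b\le a$. Then (18) follows from $1-e^{-\theta b}\ge\theta be^{-\theta a}$ and $e^{\theta b}-1\le\theta be^{\theta a}$. The general case follows by induction, because averaging over some bits preserves both hypotheses on $\varphi$.

Opening an edge lowers $\Phi$ by an amount in $[0,a]$. Replace each edge by $m$ parallel copies, each open with probability $\ell/(Dm)$, and let $m\to\infty$. Since $\theta a=\delta$, (18) gives, with $\ell'=e^\delta\ell$,

$$\mathbf E_{\ell'}e^{\theta\Phi}\le e^{\theta\mathbf E_\ell\Phi},\qquad\mathbf E_\ell e^{-\theta\Phi}\le e^{-\theta\mathbf E_{\ell'}\Phi}.\tag{19}$$

Now add independent percolation at level $\delta\ell$ to a configuration $\omega$ at level $\ell'$. The total level is at most $\ell_+$. Let $U'$ be the new value of $U$. A cluster of $\omega$ with $\nu$-mass $s$ receives no new edge from $z$ with probability $e^{-s/a}$, independently of the other clusters. Since $\theta\le1/(2a)$,

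$$1+e^{-s/a}(e^{\theta s}-1)\le\exp\big(\theta se^{-s/(2a)}\big)\le e^{\theta\min(s,a)}.$$

Multiplying over clusters gives $\mathbf E[e^{\theta U'}\mid\omega]\le e^{\theta\Phi(\omega)}$. With (19) and $\Phi\le U$, this proves the first inequality.

By Jensen's inequality, it also gives $\mathbf E_{\ell'}\Phi\ge\mathbf EU'\ge q(\ell_+)$. With (19), this proves the second. Finally, integrate the resulting bound $\mathbf P_\ell[\Phi\le q(\ell_+)-s]\le e^{-\theta s}$ over $s>0$. ∎

The concentration inequality (18) plays the role that bounded-difference inequalities usually do (see [4]), but it has no dependence on the number of edges. This is why the constant in Theorem 1(a) does not depend on $D$.
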